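\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\NHH}{NHH}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Biv}{Biv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}
\newcommand{\LGr}{\mathrm{LGr}}
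\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[Kuznetsov's conjecture for singular threefolds in any characteristic]{Kuznetsov's Fano threefold conjecture for singular threefolds and in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer--Perry and Zhang proved that a smooth complex quartic double solid and a smooth complex Gushel--Mukai threefold cannot have equivalent Kuznetsov components. We show that this holds over every field of characteristic different from $2$, with no restriction on the singularities of either threefold. It also holds in characteristic $2$, except possibly for purely inseparable double solids with nonisolated singularities. The proof rests on a numerical invariant built from Hochschild cohomology and the Serre functor. We also extend the categorical Torelli theorem of Bayer and Perry to Gushel--Mukai threefolds with isolated singularities, in any characteristic different from $2$.
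\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $V_5$ a $5$-dimensional vector space. This paper compares two families of Gorenstein Fano threefolds over $k$. Their members may be singular, and even reducible or nonreduced.
\begin{itemize}
\item A \emph{quartic double solid} is a hypersurface $Y \subset \bP(1,1,1,1,2)$ with equation
\[ F = w^2 + q(x)w + f(x) = 0, \]
where $\deg q = 2$ and $\deg f = 4$. It is \emph{inseparable} if $k$ has characteristic $2$ and $q=0$, and \emph{separable} otherwise.
\item A \emph{Gushel--Mukai (GM) threefold} is a $3$-dimensional scheme $X$ which is cut out by three linear forms and a quadric in the cone over $\Gr(2,V_5)$ in $\bP(k \oplus \wedge^2 V_5)$, and which avoids the vertex. It is \emph{special} if the three linear forms vanish at the vertex, and \emph{ordinary} otherwise.
\end{itemize}
Over $\bC$, the smooth members are the Fano threefolds of Picard number $1$ whose index and degree are $(2,2)$ and $(1,10)$, respectively.

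\subsection{Kuznetsov's conjecture}
Let $\cU$ denote the pullback to $X$ of the tautological subbundle on $\Gr(2,V_5)$. The \emph{Kuznetsov components} are defined by
\[
\Dperf(Y) = \langle \Ku(Y), \cO_Y(-1), \cO_Y \rangle, \qquad
\Dperf(X) = \langle \Ku(X), \cU, \cO_X \rangle .
\]
One case of Kuznetsov's conjecture \cite{K09} predicted that $\Ku(Y) \simeq \Ku(X)$ for the pairs in a correspondence dominating both moduli spaces. Bayer and Perry \cite[Theorem 1.4]{BP}, and independently Zhang \cite{Zh}, showed that in fact no pair of \emph{smooth complex} threefolds has this property.

The two kinds of categories do lie in a common smooth proper family \cite{BP,KS}. So the two loci, though disjoint in the smooth complex case, could still meet after a degeneration or after reduction modulo a prime. The arguments of \cite{BP,Zh}, which use periods and Bridgeland moduli spaces, do not address this.

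\subsection{Main results}
Our first theorem excludes such coincidences.

\begin{theorem}\label{main-theorem}
Let $Y$ be a quartic double solid and $X$ a GM threefold over an arbitrary field. If $Y$ is inseparable, assume that it has isolated singularities. Then $\Ku(Y) \not\simeq \Ku(X)$.

In particular, in characteristic different from $2$ this holds for all $Y$ and all $X$.
\end{theorem}

\begin{remark}
The theorem also holds for the Kuznetsov components of $\Db(Y)$ and $\Db(X)$. Indeed, an object $E$ of such a component is perfect if and only if $\Ext^\bullet(E,E')$ is finite-dimensional for all $E'$ in the component, so an equivalence preserves perfect complexes.
\end{remark}

\begin{remark}
Bayer and Perry proposed to explain their theorem by conjecturing that smooth $Y$ and $X$ have different intermediate Jacobians and are not birational. Theorem~\ref{main-theorem} has no birational explanation, since both families have rational members. If the branch quartic of $Y$ is general among those with a triple point, then $Y$ is rational. Projection from a suitable plane maps the smooth fourfold $\Gr(2,5) \cap \bP^7$ birationally onto $\bP^4$, and the preimage of a general quadric is a rational GM threefold.
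\end{remark}

Our second theorem concerns equivalences within the GM family. In characteristic different from $2$, a GM threefold $X$ has an associated Lagrangian subspace $A(X) \subset \wedge^3 V_6$ (see \cite{DK} and \S\ref{subsection-lagrangians}). Two GM threefolds are \emph{period partners} if their Lagrangians are isomorphic, and \emph{duals} if one is isomorphic to the annihilator of the other.

\begin{theorem}\label{main-theorem-2}
Let $X_1$ and $X_2$ be GM threefolds with isolated singularities over an algebraically closed field of characteristic different from $2$. If $\Ku(X_1) \simeq \Ku(X_2)$, then $X_1$ and $X_2$ are period partners or duals.
\end{theorem}

The smooth complex case is \cite[Theorem 1.9]{BP}, and we use it in the proof. The proof of Theorem~\ref{main-theorem} does not use its smooth complex case.

\subsubsection*{A numerical invariant}
Let $\cC$ be a proper $k$-linear category with Serre functor $\rS$, and put $\Phi = \rS^{-1}[3]$. Consider the spaces of natural transformations
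\[ R^+ = \Hom(\id, \Phi), \qquad R^- = \Hom(\Phi, \id[2]). \]
Let $N \subset \HH^2(\cC)$ be the span of the compositions $r \circ a$ with $a \in R^+$ and $r \in R^-$, and set
\[ \delta(\cC) = \dim N - \dim \HH^1(\cC). \]
Both terms can jump when a threefold degenerates, but their difference can be controlled.

\subsubsection*{Outline of the proof of Theorem~\ref{main-theorem}}
The category $\Ku(Y)$ always satisfies $\rS^2 \simeq [4]$. We show that $\delta(\Ku(X)) \geq 20$ whenever $\Ku(X)$ satisfies the same relation (Proposition~\ref{proposition-lower}). On the other hand $\delta(\Ku(Y)) \leq 19$, unless $Y$ carries a nonzero bivector field with values in $\omega_Y$ (Proposition~\ref{proposition-upper}). If such fields exist, we show that an equivalence forces them to be unique up to scalar and $X$ to be ordinary. We then derive a contradiction from the Pl\"ucker relations.

\subsubsection*{Outline of the proof of Theorem~\ref{main-theorem-2}}
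We deform $X_1$, $X_2$ and the equivalence together. The deformation space is normal, and its generic point parameterizes smooth threefolds in characteristic $0$. There the theorem of Bayer and Perry gives an isomorphism of Lagrangians. It extends in codimension $1$ by GIT stability, and then everywhere by normality.

\subsection{Further questions}
Our argument leaves one case undecided.

\begin{question}
In characteristic $2$, does Theorem~\ref{main-theorem} hold for double solids $w^2 = f$ with nonisolated singularities?
\end{question}

By Lemmas~\ref{lemma-deformations} and~\ref{lemma-R}, a counterexample would require $X$ to be a purely inseparable double cover too. We also make no claim about the converse of Theorem~\ref{main-theorem-2} for singular threefolds.

\subsection{Related work}
The closest precedent for our method is a third proof of the smooth complex case of Theorem~\ref{main-theorem}, due to Lin and Zhang \cite{LZ}. They use the multiplication in the Hochschild--Serre algebra of $\Ku(Y)$ to show that $\HH^2 \to \Hom(\HH_{-1},\HH_1)$ has a kernel, and compare this with the infinitesimal Torelli theorem of \cite{JLLZ1}. The idea of separating the two categories by such products is theirs. We replace the kernel by $\delta$, which can be estimated without smoothness or Hodge theory.

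We rely throughout on Kuznetsov's normal Hochschild cohomology \cite{K15}. The object $\cG$ of \S\ref{subsection-lower} is a version of the gluing object of \cite{JLLZ2}. Grzelakowski, Rampazzo and Zhang \cite{GRZ} prove a birational categorical Torelli theorem for general one-nodal GM threefolds; it concerns a categorical resolution rather than $\Ku(X)$ itself.

\subsection{Organization of the paper}
In \S\ref{section-HH} we collect the computations common to both families. We study quartic double solids in \S\ref{section-Y} and GM threefolds in \S\ref{section-X}. Theorem~\ref{main-theorem} is proved in \S\ref{section-nonexistence}, and Theorem~\ref{main-theorem-2} in \S\ref{section-torelli}.

\subsection{Conventions}
As in \cite{BP}, categories, functors and natural transformations are enhanced and $k$-linear. Thus functors are given by Fourier--Mukai kernels, and natural transformations by morphisms of kernels. Equivalences persist under field extension, so we assume that $k$ is algebraically closed. We omit pullbacks of vector bundles from the notation.

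\section{Hochschild cohomology of Kuznetsov components}\label{section-HH}

In this section $V$ denotes either a quartic double solid $Y$ or a GM threefold $X$. We compute its deformations in \S\ref{subsection-deformations}, and relate them to the invariant $\delta$ in \S\ref{subsection-restriction}.

\subsection{The threefolds}
Put $(G,\cH) = (\bP^3, \cO(2))$ if $V = Y$, and $(G,\cH) = (\Gr(2,V_5),\cO(1))$ if $V = X$. Let $\cU$ and $\cQ$ be the tautological sub- and quotient bundles on $G$. Then $V$ is a complete intersection in the total space $\bT$ of $\cH$, and $\omega_V \cong \cH^{-1}$. We write $\pi \colon V \to G$ for the projection, and $w$, respectively $y$, for the fiber coordinate on $\bT$. There is an exact sequence
\begin{equation}\label{tangent}
0 \to \cH \to T_{\bT} \to T_G \to 0.
\end{equation}
The homogeneous coordinate ring of $V$ is Cohen--Macaulay. Hence it equals $\bigoplus \rH^0(\cO_V(m))$, and $\rH^1(\cO_V(m)) = \rH^2(\cO_V(m)) = 0$ for all $m$.

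For a GM threefold, let $L \subset \wedge^2 V_5^\vee$ be the space of its linear equations which do not involve $y$. The subscheme $M \subset G$ defined by $L$ is the \emph{hull} of $X$. If $X$ is ordinary, then $\dim L = 2$ and $X$ is a quadric section of $M$. If $X$ is special, then $\dim L = 3$ and $X$ is a flat double cover of $M$. The conormal space of $G$ at $[U]$ consists of the forms whose kernel contains $U$, so $M$ is smooth if $L$ contains no form of rank $2$. We call $X$ \emph{inseparable} if the $y$-derivatives of all its equations vanish on $X$, and \emph{separable} otherwise.

\begin{lemma}\label{lemma-cohomology}
The pair $\cU,\cO$ is exceptional on $G$, and $\pi^*$ is fully faithful on the category it generates. Moreover, for a GM threefold:
\begin{enumerate}
\item $\rH^0(X,\Omega_G(1)) \cong L$. The group $\rH^1(X,\Omega_G(1))$ vanishes if $X$ is ordinary, and has basis $y \cdot c_1(\cO_G(1))$ if $X$ is special. The higher cohomology vanishes.
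\item $\rH^\bullet(X,T_G) = \mathfrak{pgl}(V_5)$ and $\rH^\bullet(X,T_G(-1)) = k[-2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Y$, use $\pi_*\cO_Y = \cO \oplus \cO(-2)$. On $\Gr(2,V_5)$, the bundles $\mathrm{Sym}^j\cU^\vee(-m)$ are pushforwards of line bundles on the flag variety $\mathrm{Fl}(1,2;V_5)$. Projecting to $\bP(V_5)$ shows, in any characteristic, that for $0 \leq j \leq 2$ they are acyclic if $1 \leq m \leq 4$, and have cohomology $\mathrm{Sym}^j V_5^\vee$ if $m=0$. Together with Serre duality, this shows that $\cU,\cO$ is exceptional, that $\Omega_G(1)$ is acyclic, and that
\begin{equation}\label{lefschetz}
\Ext_G^\bullet(B,B'(-m)) = 0 \quad \text{for } B,B' \in \langle \cU,\cO\rangle \text{ and } 1 \leq m \leq 4.
\end{equation}
Note that $\cQ \in \langle \cU,\cO \rangle$, so $\rH^\bullet(G,T_G) = \mathfrak{pgl}(V_5)$ and $\rH^\bullet(G,\Omega_G) = k[-1]$.

The Koszul resolution of $\pi_*\cO_X$ consists of one copy of $\cO$ and of copies of $\cO(-m)$ with $1 \leq m \leq 4$. The terms with $m=1$ are $L \otimes \cO(-1)$ in degree $-1$ and, if $X$ is special, $y\,\cO(-1)$ in degree $0$. This gives all the claims except the last, which is Serre dual to $\rH^\bullet(X,\Omega_G) = k[-1]$.
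\end{proof}

\subsection{Deformations and bivector fields}\label{subsection-deformations}
For a line bundle $\cL = \cO_V(m)$, put $\HH^i(V,\cL) = \Ext^i_{V \times V}(\cO_\Delta, \Delta_*\cL)$. In any characteristic, $\Delta^*\cO_\Delta$ has a filtration with graded pieces $\wedge^p \bL_V[p]$, where $\bL_V$ is the cotangent complex \cite[\S2.2]{BMS}, and the piece $\cO_V$ splits off. Therefore $\HH^1(V,\cL) = \rH^0(T_V \otimes \cL)$, and there is an exact sequence, natural in $\cL$,
\begin{equation}\label{HKR}
0 \to \Ext^1(\bL_V,\cL) \to \HH^2(V,\cL) \to \Hom(\Omega^2_V,\cL).
\end{equation}
A class in $\Ext^1(\bL_V,\cL)$ defines a square-zero extension of $V$ by $\cL$. Its value on a perfect complex is the obstruction to extending that complex \cite{HT}. We call the image of a class in $\Hom(\Omega^2_V,\cL)$ its \emph{bivector part}, and set
\[ \Biv(V) = \Hom(\Omega^2_V,\omega_V). \]

Let $\cN$ be the normal bundle of $V \subset \bT$. For $\cL = \cO_V$ or $\omega_V$ we have $\rH^1(V,T_{\bT} \otimes \cL) = 0$, by \eqref{tangent} and Lemma~\ref{lemma-cohomology} (or the Euler sequence if $V=Y$). So there is an exact sequence
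\begin{equation}\label{normal}
0 \to \rH^0(T_V \otimes \cL) \to \rH^0(V,T_{\bT} \otimes \cL) \to \rH^0(\cN \otimes \cL) \to \Ext^1(\bL_V,\cL) \to 0 .
\end{equation}

\begin{lemma}\label{lemma-deformations}
\begin{enumerate}
\item\label{def-count} The number $\dim \Ext^1(\bL_V,\cO_V) - h^0(T_V)$ is $19$ if $V = Y$, and $22$ if $V=X$.
\item\label{def-sep} $V$ is separable if and only if $\rH^0(T_V \otimes \omega_V) = 0$. In this case $\dim \Ext^1(\bL_V,\omega_V) = 10$.
\item\label{def-mult} The multiplication $\rH^0(V,\cH) \otimes \Ext^1(\bL_V,\omega_V) \to \Ext^1(\bL_V,\cO_V)$ is surjective.
\item\label{def-isolated} If $Y$ has isolated singularities, then $\Biv(Y) = 0$. If $X$ has isolated singularities, then $\Hom(\Omega^2_X,\cO_X) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cL = \cO_V$, the middle terms of \eqref{normal} have dimensions $11+15$ and $45$ if $V=Y$, and $8+24$ and $3 \cdot 8 + 30$ if $V=X$. For $\cL = \omega_V$ they have dimensions $1$ and $11$, the first being spanned by $\partial_w$ or $\partial_y$. This proves \eqref{def-count} and \eqref{def-sep}. Part \eqref{def-mult} holds because $\rH^0(V,\cH) \otimes \rH^0(\cN \otimes \omega_V) \to \rH^0(\cN)$ is surjective.

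If $V$ has isolated singularities, then $0 \to \cN^\vee \to \Omega_{\bT}|_V \to \Omega_V \to 0$ is exact, so $\Omega_V$ has depth at least $2$ at closed points. It therefore agrees with the reflexive sheaf $(\Omega^2_V)^\vee \otimes \omega_V$, and we must show that $\rH^0(\Omega_Y)$ and $\rH^0(\Omega_X(1))$ vanish. The dual of \eqref{tangent} gives $\rH^0(Y,\Omega_{\bT}) = 0$, which settles the first case. On $X$, the extension class of $0 \to \Omega_G(1) \to \Omega_{\bT}(1) \to \cO \to 0$ is $\pm y \cdot c_1(\cO_G(1))$. So Lemma~\ref{lemma-cohomology} gives $h^0(X,\Omega_{\bT}(1)) = 3 = h^0(\cN^\vee(1))$, which settles the second.
\end{proof}

\subsection{Restriction to the Kuznetsov component}\label{subsection-restriction}
Put $\cB = \langle \cU,\cO_V\rangle$, so that $\Ku(V) = \cB^\perp$. Let $\pr$ be the left adjoint of the inclusion of $\Ku(V)$. The kernels of the two projections form a triangle $P_{\cB} \to \cO_\Delta \to P$, where
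\[ P_{\cB} = \{ \cQ^\vee \boxtimes \cU \to \cO_{V \times V} \} \]
is placed in degrees $-1$ and $0$. We have $\HH^i(\Ku(V)) = \Ext^i(P,P) = \Ext^i(\cO_\Delta,P)$. Following \cite{K15}, put $\NHH^i = \Ext^i(\cO_\Delta,P_{\cB})$. As $V$ is Gorenstein, $\Delta^!\cO_{V\times V} = \cH[-3]$. Since $P_{\cB}$ is perfect, we obtain exact sequences
\begin{equation}\label{NHH}
\rH^{i-3}(V,\cH) \to \NHH^i \to \rH^{i-2}(V,\Omega_G \otimes \cH).
\end{equation}
In particular $\NHH^1 = 0$, and there is an exact sequence
\begin{multline}\label{long}
0 \to \rH^0(T_V) \to \HH^1(\Ku(V)) \to \NHH^2 \to \HH^2(V) \\
\to \HH^2(\Ku(V)) \to \NHH^3 \to \HH^3(V).
\end{multline}
Let $\KS(V) \subset \HH^2(\Ku(V))$ be the image of $\Ext^1(\bL_V,\cO_V)$.

\begin{lemma}\label{lemma-count}
We have
\[
\dim \KS(Y) - \dim \HH^1(\Ku(Y)) \leq 19, \qquad
\dim \KS(X) - \dim \HH^1(\Ku(X)) \geq 22 - \dim L .
\]
\end{lemma}

\begin{proof}
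By \eqref{long}, each left side is obtained from the number in Lemma~\ref{lemma-deformations}\eqref{def-count} by subtracting an integer between $0$ and $\dim \NHH^2$. For $X$, we have $\dim \NHH^2 \leq \dim L$ by \eqref{NHH} and Lemma~\ref{lemma-cohomology}.
\end{proof}

The inverse Serre functor of $\Ku(V)$ is $\pr \circ \rS_V^{-1}$, so $\Phi = \pr(- \otimes \cH)$. Thus a section $g \in \rH^0(V,\cH)$ defines an element $g^+ \in R^+$. A class in $\HH^2(V,\omega_V)$ is a natural transformation $(-\otimes \cH) \to \id[2]$, and by adjunction it defines an element of $R^-$.

\begin{lemma}\label{lemma-R}
Restriction gives isomorphisms
\[ \HH^2(V,\omega_V) \cong R^-, \qquad \rH^0(T_V \otimes \omega_V) \cong \Hom(\Phi,\id[1]). \]
For $g \in \rH^0(V,\cH)$ and $r \in \HH^2(V,\omega_V)$, the class $gr \in \HH^2(V)$ restricts to $r \circ g^+$. In particular, $\KS(V) \subset N$.
\end{lemma}

\begin{proof}
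For a proper category, $\Ext^\bullet(\rS^{-1},\id)$ is the graded dual of Hochschild homology. By additivity, the inclusion $\Ku(V) \subset \Dperf(V)$ induces an isomorphism on Hochschild homology in all nonzero degrees. This gives the two isomorphisms. The second claim is immediate from the definitions, and the last follows from Lemma~\ref{lemma-deformations}\eqref{def-mult}.
\end{proof}

\section{Quartic double solids}\label{section-Y}

In this section $R^\pm$ and $N$ refer to $\Ku(Y)$. Let $R_0^+ \subset R^+$ be the image of $\rH^0(\cO_Y(2))$, and let $R_0^- = \Ext^1(\bL_Y,\omega_Y) \subset R^-$. By \eqref{HKR} and Lemma~\ref{lemma-R},
\begin{equation}\label{R0}
R^-/R_0^- \subset \Biv(Y) \qquad \text{and} \qquad R_0^- \circ R_0^+ \subset \KS(Y).
\end{equation}
Let $t \in \Ext^1(\bL_Y,\cO_Y(-4))$ be the class of the first order neighborhood of $Y$ in $\bT$. By \eqref{normal}, the map $g \mapsto gt$ identifies $\rH^0(\cO_Y(2))/kF_w$ with $R_0^-$, where $F_w = 2w+q$.

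\subsection{The upper bound}
In any category with an isomorphism $\epsilon \colon \Phi^2 \to \id[2]$, there are two isomorphisms $u,v \colon R^+ \to R^-$, given on an object $E$ by
\[ u(a)_E = \epsilon_E \circ \Phi(a_E), \qquad v(a)_E = \epsilon_E \circ a_{\Phi(E)} . \]
Naturality gives
\begin{equation}\label{uv}
u(a) \circ b = v(b) \circ a \quad \text{for } a,b \in R^+.
\end{equation}
For smooth $Y$, the first assertion of the next lemma is due to Kuznetsov \cite{K19}.

\begin{lemma}\label{lemma-serre}
On $\Ku(Y)$ there is an isomorphism $\epsilon \colon \Phi^2 \to \id[2]$. The maps $u$ and $v$ agree on $R_0^+$, and send it onto $R_0^-$. Moreover, $g^+ = 0$ if and only if $g \in kF_w$.
\end{lemma}

\begin{proof}
Let $\tau$ be the automorphism $w \mapsto -w-q$, and let $Z = Y \times_{\bP^3} Y$. The ideal of the diagonal in $Z$ is the structure sheaf of the graph of $\tau$, twisted by $\cO(-2)$. This gives a functorial triangle
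\[ (\pi^*\pi_*E)(2) \to E(2) \xrightarrow{\ e\ } \tau^*E[1]. \]
If $E \in \Ku(Y)$, then $\pi_*E \in \langle \cO(-3),\cO(-2)\rangle$, so the first term lies in $\cB$. Hence $e$ induces an isomorphism $\Phi \simeq \tau^*[1]$, whose square we take as $\epsilon$.

Both $u(g^+)$ and $v(g^+)$ are adjoint to the composition
\[ E(2) \xrightarrow{\ g\ } E(4) \xrightarrow{\ e\ } \tau^*E(2)[1] \xrightarrow{\ e\ } E[2]. \]
The $2$-periodic resolution of $\cO_\Delta$ by the line bundles $\cO_Z(-2j)$ shows that $\Ext^2_Z(\cO_\Delta(4),\cO_\Delta)$ is one-dimensional and spanned by $e \circ e$. The nonzero class $t$ comes from this group, because the corresponding thickening is a scheme over $\bP^3$. So $u(g^+) = v(g^+) = \gamma g t$ for a constant $\gamma \neq 0$, and the remaining claims follow.
\end{proof}

\begin{proposition}\label{proposition-upper}
If $R^- = R_0^-$, then $\delta(\Ku(Y)) \leq 19$. This is the case if $\Biv(Y)=0$, and in particular if $Y$ has isolated singularities.
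\end{proposition}

\begin{proof}
Lemma~\ref{lemma-serre} gives $R^+ = R_0^+$, so $N = \KS(Y)$ and Lemma~\ref{lemma-count} applies. For the second sentence, use \eqref{R0} and Lemma~\ref{lemma-deformations}\eqref{def-isolated}.
\end{proof}

\subsection{Double solids with bivector fields}
The space $\Biv(Y)$ need not vanish. For instance, it contains $\partial_3 \wedge \partial_4$ when $F$ involves only $x_1$, $x_2$ and $w$.

\begin{lemma}\label{lemma-bivectors}
Let $Y$ be separable with $h^0(T_Y) \leq 10$. Then:
\begin{enumerate}
\item\label{biv-dim} $\dim \Biv(Y) \leq 1$.
\item\label{biv-product} If $r \in R^- \setminus R_0^-$ and $0 \neq a \in R_0^+$, then $r \circ a \notin \KS(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis excludes the double solid $w^2=0$, so $\pi$ is generically \'etale and $Y$ is reduced. The space $\Biv(Y)$ consists of the sections of $\wedge^2T_{\bT}(-2)|_Y$ whose contraction with $dF$ vanishes. By \eqref{tangent}, each section has the form $c + \xi \wedge \partial_w$, where $c$ is a constant bivector and $\xi$ is a linear vector field in the variables $x_i$. An element of $\Biv(Y)$ is determined by its projection $c$ to $\bP^3$. Put $\mathrm{Eu} = \sum x_i\partial_i$. The condition on $dF$ reads
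\begin{equation}\label{contraction}
c(w\,dq + df) - F_w\xi + \xi(F)\partial_w \equiv h\,(\mathrm{Eu} + 2w\partial_w) \pmod F
\end{equation}
for some $h$ of weight $2$.

\eqref{biv-dim} Suppose first that the characteristic is not $2$, so we may assume $q=0$. The terms $w\partial_i$ in \eqref{contraction} show that $\xi$ is a multiple of $\mathrm{Eu}$. As $\mathrm{Eu} \wedge \partial_w$ is zero on $\bT$, we may take $\xi = 0$, and then $h$ does not involve $w$. The coefficient of $\partial_w$ now gives $h = 0$, so $c(df) = 0$. Thus $c \in \wedge^2K$, where $K$ is the space of constant vector fields that kill $f$. Multiplying $K$ by linear forms gives $4\dim K \leq h^0(T_Y)$. Hence $\dim K \leq 2$, as required.

Now let the characteristic be $2$, so that $F_w = q \neq 0$. Then \eqref{contraction} gives
\[ c(dq) \in k \cdot \mathrm{Eu}, \qquad \mathrm{Eu} \wedge c(df) \equiv 0 \pmod q. \]
Let $b$ be the alternating polar form of $q$. If $b$ has rank $4$, the first condition says that $c \in kb^{-1}$. If $b$ has rank $2$, it says that $c \in \wedge^2\ker(b)$. In both cases we are done.

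If $b=0$, we may assume $q = x_1^2$. Identify $c$ with a form $\alpha \in \rH^0(\Omega_{\bP^3}(2))$. Since $\mathrm{Eu}(f) = 0$, the second condition says that $\alpha \wedge df \equiv 0 \pmod{x_1^2}$. Write
\[ f = f_0 + x_1f_1 + x_1^2f_2, \qquad \alpha = \alpha_0 + x_1\,dm + m\,dx_1, \]
where $f_0$, $f_1$, the linear form $m$ and the form $\alpha_0 \in \rH^0(\Omega_{\bP^2}(2))$ do not involve $x_1$. We obtain
\[ \alpha_0 \wedge df_0 = 0, \qquad f_1\alpha_0 = m\,df_0, \qquad d(mf_1) = 0. \]
A nonzero section of $\Omega_{\bP^n}(2)$ vanishes in codimension at least $2$, so two generically proportional sections are linearly dependent. Hence if $df_0 \neq 0$, then $\alpha_0$ is unique up to scalar and determines $m$. If $df_0 = 0$ and $f_1 \neq 0$, then $\alpha_0 = 0$, and any two nonzero solutions $m,m'$ satisfy $d(m/m')=0$ and so are proportional. Finally, if $df_0 = 0$ and $f_1 = 0$, then $dF = x_1^2\,d(w+f_2)$. In this case $\zeta + \zeta(f_2)\partial_w$ is tangent to $Y$ for every linear vector field $\zeta$, contradicting $h^0(T_Y) \leq 10$.

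\eqref{biv-product} Write $a = g^+$, and let $c \neq 0$ be the projection to $\bP^3$ of the bivector part of $r$. Suppose $r \circ a \in \KS(Y)$. By \eqref{long}, the class $gr \in \HH^2(Y)$ then has the same bivector part as a class coming from
\[ \NHH^2 \subset \rH^0(Y,\Omega_{\bP^3} \otimes \omega_Y^{-1}) = \rH^0(\bP^3,\Omega_{\bP^3}(2)). \]
Near the diagonal of the locus where $\pi$ is \'etale, $P_{\cB}$ is a truncation of the Koszul resolution of $\cO_\Delta$. So on this locus the map from $\NHH^2$ to bivector fields is, up to sign, the canonical isomorphism $\Omega_Y \otimes \omega_Y^{-1} \cong \wedge^2T_Y$. The Jacobian of $\pi$ is $F_w$. Projecting to $\bP^3$, we therefore get $gc = F_wc'$ for a constant bivector $c'$. By the remark on proportional sections above, $c' \in kc$. So $g \in kF_w$, and $a=0$ by Lemma~\ref{lemma-serre}, a contradiction.
\end{proof}

\section{Gushel--Mukai threefolds}\label{section-X}

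In \S\ref{subsection-hull} we show that the relation $\Phi^2 \simeq [2]$ forces the hull of $X$ to be smooth, and draw some consequences. In \S\ref{subsection-lower} we bound $\delta(\Ku(X))$ from below.

\subsection{The hull}\label{subsection-hull}

\begin{lemma}\label{lemma-hull}
If $\Phi^2 \simeq [2]$ on $\Ku(X)$, then $L$ contains no form of rank $2$.
\end{lemma}

\begin{proof}
A form $\ell \in L$ of rank $2$ is the determinant of a map $\cU \to \cO^{\oplus 2}$. On the divisor $D = \{\ell = 0\} \subset G$, this map and its adjugate give an acyclic complex
\[ \cdots \to \cU(-1) \to \cO(-1)^{\oplus 2} \to \cU \to \cO^{\oplus 2} \to \cU(1) \to \cdots . \]
The threefold $X$ is cut out by a regular sequence in a line bundle over $D$, so the complex stays acyclic on $X$. Let $\cF_D$ and $\cF$ be the cokernels of $\cU(-1) \to \cO(-1)^{\oplus 2}$ on $G$ and on $X$. Then $\cF_D$ is a sheaf with support $D$, and $\cF \neq 0$ is its derived pullback along $X \to D$. Hence $\pi_*\cF$ has a Koszul resolution by copies of $\cF_D(-m)$ with $0 \leq m \leq 3$.

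By \eqref{lefschetz}, $\cF$ lies in $\cB^\perp \subset \Dqc(X)$. This is the ind-completion of $\Ku(X)$, so the formula for $\Phi$ and the relation $\Phi^2 \simeq [2]$ hold there too. But the exact sequence
\[ 0 \to \cF \to \cU \to \cO^{\oplus 2} \to \cF(1) \to 0 \]
gives $\Phi(\cF) \simeq \cF[2]$. Thus $\cF[4] \simeq \cF[2]$, which is absurd.
\end{proof}

We write $\Gamma^2L \subset L \otimes L$ for the span of the tensors $\ell \otimes \ell$. The Pfaffian, that is, the divided square $\ell \mapsto \ell^{(2)}$, defines a linear map $\Gamma^2L \to \wedge^4V_5^\vee$.

\begin{lemma}\label{lemma-pencil}
Let $L \subset \wedge^2V_5^\vee$ be a $2$-dimensional subspace containing no form of rank $2$. Then $\Gamma^2L \to \wedge^4V_5^\vee$ is injective, and $\mathfrak{gl}(V_5) \to \Hom(L,\wedge^2V_5^\vee)$ is surjective.
\end{lemma}

\begin{proof}
By Kronecker's normal form, which holds in any characteristic \cite{Sch}, there is a basis $a_0,a_1,a_2,b_0,b_1$ of $V_5^\vee$ in which the elements of $L$ are
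\[ (sa_0+s'a_1) \wedge b_0 + (sa_1+s'a_2) \wedge b_1 . \]
The Pfaffian has coordinates $s^2,ss',s'^2$ up to sign, which proves the first claim.

For the second, put $A = \langle a_i \rangle$ and $B = \langle b_j \rangle$. The map is the direct sum of three maps. The first, $\Hom(A,B) \to (\wedge^2B)^{\oplus 2}$, is visibly surjective. The second, $\mathfrak{gl}(A) \oplus \mathfrak{gl}(B) \to (A \otimes B)^{\oplus 2}$, has source and target of dimensions $13$ and $12$. Its kernel is the endomorphism algebra of the indecomposable Kronecker module of dimension $(2,3)$, which is $k$. The third is the map $A^{\oplus 2} \to (\wedge^2A)^{\oplus 2}$ given by
\[ (x,x') \mapsto (a_0 \wedge x + a_1 \wedge x',\ a_1 \wedge x + a_2 \wedge x'). \]
For $(x,x')$ in its kernel, both vectors lie in $\langle a_0,a_1\rangle \cap \langle a_1,a_2\rangle = \langle a_1 \rangle$, and then they vanish. So this map is bijective.
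\end{proof}

If $X$ is ordinary, let $W \subset \wedge^2V_5$ be the annihilator of $L$, so that $W^\vee = \rH^0(\cO_X(1))$. Let $t_M \in \Ext^1(\bL_X,\cO_X(-2))$ be the class of the first order neighborhood of $X$ in $M$. For $\ell \in W^\vee$, put $\ell^- = \ell\, t_M \in R^-$.

\begin{lemma}\label{lemma-smooth-hull}
Assume that $L$ contains no form of rank $2$.
\begin{enumerate}
\item\label{hull-ordinary} If $X$ is ordinary, then $\dim\HH^1(\Ku(X)) \leq 10$ and the map $\ell \mapsto \ell^-$ is injective. Moreover, $\ell \otimes m \mapsto m^- \circ \ell^+$ is a surjection $W^\vee \otimes W^\vee \to \KS(X)$ which factors through $\rH^0(\cO_X(2))$.
\item\label{hull-special} If $X$ is special and separable, then $\dim R^- = 10$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{hull-ordinary} The embedding $X \subset G$ identifies $\rH^0(T_X)$ and $\Ext^1(\bL_X,\cO_X)$ with the kernel and cokernel of
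\[ \mathfrak{pgl}(V_5) \to \Hom(L,W^\vee) \oplus \rH^0(\cO_X(2)). \]
The first component is surjective by Lemma~\ref{lemma-pencil}. So $h^0(T_X) \leq 24-16 = 8$, and $\rH^0(\cO_X(2))\, t_M = \Ext^1(\bL_X,\cO_X)$. Now apply \eqref{long}, where $\dim\NHH^2 \leq 2$, and Lemma~\ref{lemma-R}. The map $\ell \mapsto \ell^-$ is injective because $\rH^0(X,T_G(-1)) = 0$.

\eqref{hull-special} By Lemma~\ref{lemma-deformations}\eqref{def-sep}, it suffices to show $\Biv(X) = 0$. Regard $X$ as a divisor $\{Q=0\}$ in the total space of $\cO_M(1)$. We have $\wedge^2T_M(-1) \cong \Omega_M(1)$. The pullback of this bundle to $X$ has no sections, by Lemma~\ref{lemma-cohomology} and the sequence $0 \to L \otimes \cO \to \Omega_G(1) \to \Omega_M(1) \to 0$. So an element of $\Biv(X)$ has the form $\xi \wedge \partial_y$ with $\xi \in \rH^0(X,T_M)$. Since $\rH^0(M,T_M(-1)) \subset \rH^0(X,T_G(-1)) = 0$, the field $\xi$ is pulled back from the smooth variety $M$. Contracting with $dQ$ gives $(\partial_yQ)\,\xi = 0$. As $\partial_yQ \neq 0$ on $X$, we get $\xi = 0$.
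\end{proof}

\subsection{The lower bound}\label{subsection-lower}
For special $X$, Lemma~\ref{lemma-count} falls one short of the bound we need. We will detect the missing class on an explicit object. The following sequence on the quintic del Pezzo threefold is well known over $\bC$.

\begin{lemma}\label{lemma-sequence}
If $\dim L = 3$ and $L$ contains no form of rank $2$, then on $M$ there is an exact sequence
\[ 0 \to \cQ(-1) \to L \otimes \cU \to \cQ^\vee \to 0. \]
\end{lemma}

\begin{proof}
The second map is contraction. If it were not surjective, some $3$-dimensional subspace $U_3 \subset V_5$ would be isotropic for all of $L$. Matrices of size $3 \times 2$ and rank at most $1$ have codimension $2$, so a nonzero $\ell \in L$ would induce a map $U_3 \to (V_5/U_3)^\vee$ of rank at most $1$. Then $\ell$ would have rank $2$, contrary to the assumption.

Dualizing gives a subbundle $\cQ(-1) \subset L^\vee \otimes \cU$. As $\dim \Gamma^2L = 6$, there is a nonzero tensor $c$ in the kernel of $\Gamma^2L \to \wedge^4V_5^\vee$. By Lemma~\ref{lemma-pencil} it does not come from a $2$-dimensional subspace, so it is an isomorphism $L^\vee \to L$. For any element of $\Gamma^2L$, the composition
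\[ \cQ(-1) \to L^\vee \otimes \cU \to L \otimes \cU \to \cQ^\vee \]
is, up to sign, the contraction of its Pfaffian with $\wedge^2\cU$, as one checks on the tensors $\ell \otimes \ell$. So it vanishes for $c$, and the resulting complex is exact for rank reasons.
\end{proof}

\begin{proposition}\label{proposition-lower}
If $\Phi^2 \simeq [2]$ on $\Ku(X)$, then $\delta(\Ku(X)) \geq 20$.
\end{proposition}

\begin{proof}
For ordinary $X$ this follows from Lemmas~\ref{lemma-count} and~\ref{lemma-R}. For special $X$, the same lemmas reduce us to showing $N \neq \KS(X)$. By Lemma~\ref{lemma-hull}, we may use Lemma~\ref{lemma-sequence}.

\medskip\noindent
\emph{Step 1. The test object.}
Put $\cG = \pr(\cQ(-1))$. By Lemma~\ref{lemma-cohomology} and Serre duality, $\cQ(-1)$ is acyclic on $X$ and $\Ext^\bullet(\cU,\cQ(-1)) = k[-2]$. So there is a triangle
\begin{equation}\label{G}
\cU[-2] \xrightarrow{\ \eta\ } \cQ(-1) \to \cG,
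\end{equation}
where $\eta$ spans $\rH^2(X,T_G(-1))$. The tautological sequence and Lemma~\ref{lemma-sequence} give
\[ \Phi(\cG) \simeq \pr(\cU^\vee)[-1] \simeq \pr(\cQ^\vee) \simeq \cG[1], \]
and hence $\rS(\cG) \simeq \cG[2]$. By adjunction $\Ext^\bullet(\cG,\cG) = \Ext^\bullet(\cQ(-1),\cG)$. By \eqref{G} and Lemma~\ref{lemma-cohomology}, this has dimensions $1,3,1$ in degrees $0,1,2$.

By \eqref{normal}, every first order deformation of $X$ maps to $G$. So $\Ext^1(\bL_X,\cO_X)$ acts by zero on $\cQ(-1)$. By naturality and the adjunction above, $\KS(X)$ acts by zero on $\cG$.

\medskip\noindent
\emph{Step 2. The evaluation map $R^- \to \Hom(\Phi(\cG),\cG[2])$ is surjective.}
The target is $3$-dimensional. The linear equations of $X$ give a map $L^\vee \to \rH^0(\cN(-1)) \to R^-$, so it suffices to show that no nonzero element of $L^\vee$ acts by zero on $\cG$. In a suitable basis of $L$, such an element is the class of the thickening $X'$ given by the quadratic equation of $X$ over
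\[ M' = G \cap \{\ell_1 = \ell_2 = \ell_3^2 = 0\}. \]
Suppose it acts by zero. Then $\cG$ extends to a perfect complex $\cG'$ on $X'$. The map $\cQ(-1) \to \cG$ extends as well, because its obstruction lies in $\Ext^1_X(\cQ,\cG) = 0$. The cone of the extended map is $\cU'[-1]$, where $\cU'$ is a vector bundle extending $\cU$. Since $\Ext^1_X(\cU,\cU(-1)) = \Ext^2_X(\cU,\cU)^\vee = 0$, the bundle $\cU'$ is the tautological one. So $\eta$ lifts to $\rH^2(X',T_G(-1))$.

Now $\pi_*\cO_{X'} = \cO_{M'} \oplus \cO_{M'}(-1)$, compatibly with the analogous decomposition for $X$. The Koszul complex and \eqref{lefschetz} give $\rH^2(M,T_G(-1)) = 0$. Moreover, $M'$ is an ordinary GM threefold, so $\rH^2(M',T_G(-2)) = \rH^1(M',\Omega_G(1))^\vee = 0$ by Lemma~\ref{lemma-cohomology}. Thus the map $\rH^2(X',T_G(-1)) \to \rH^2(X,T_G(-1))$ is zero on both summands, a contradiction.

\medskip\noindent
\emph{Step 3. Conclusion.}
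Since $u \colon R^+ \to R^-$ is bijective and $u(a)_{\cG} = \epsilon_{\cG} \circ \Phi(a_{\cG})$, the map $R^+ \to \Hom(\cG,\Phi(\cG))$ is surjective too. As $\rS(\cG) \simeq \cG[2]$, Serre duality shows that the composition pairing
\[ \Hom(\cG,\Phi(\cG)) \otimes \Hom(\Phi(\cG),\cG[2]) \to \Ext^2(\cG,\cG) \]
is nonzero. So $N$ acts nontrivially on $\cG$, whereas $\KS(X)$ does not.
\end{proof}

\section{Nonexistence of equivalences}\label{section-nonexistence}

We now combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Suppose that $\Ku(Y) \simeq \Ku(X)$. Call this category $\cC$, and identify the spaces $R^\pm$ on the two sides. The subspaces $R_0^\pm$ remain those attached to $Y$. By Lemmas~\ref{lemma-serre} and~\ref{lemma-hull}, we have $\Phi^2 \simeq [2]$ and $L$ contains no form of rank $2$.

\medskip\noindent
\emph{Step 1. Reductions.}
Proposition~\ref{proposition-lower} gives $\delta(\cC) \geq 20$. So by Proposition~\ref{proposition-upper}, $R^- \neq R_0^-$ and $Y$ has nonisolated singularities. By hypothesis, $Y$ is then separable. Lemmas~\ref{lemma-deformations}\eqref{def-sep} and~\ref{lemma-R} show that $X$ is separable as well, and that $\dim R^- > 10$. Therefore $X$ is ordinary by Lemma~\ref{lemma-smooth-hull}\eqref{hull-special}, and Lemma~\ref{lemma-count} gives
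\begin{equation}\label{inequality}
\dim \KS(X) \geq 20 + \dim\HH^1(\cC) > \dim\KS(Y).
\end{equation}
We will reach a contradiction by proving that $\KS(X) \subset \KS(Y)$.

By \eqref{long} and Lemma~\ref{lemma-smooth-hull}\eqref{hull-ordinary}, we have $h^0(T_Y) \leq \dim\HH^1(\cC) \leq 10$. So Lemma~\ref{lemma-bivectors} applies. It shows that $R_0^-$ is the kernel of a linear form $\lambda$ on $R^-$, and that there is an injective linear map $j \colon R_0^+ \to \HH^2(\cC)/\KS(Y)$ with
\begin{equation}\label{product-1}
r \circ b \equiv \lambda(r)\, j(b) \quad \text{for } r \in R^-,\ b \in R_0^+.
\end{equation}
By Lemma~\ref{lemma-serre}, the form $\mu = \lambda \circ u$ on $R^+$ has kernel $R_0^+$. The same lemma and \eqref{uv} give
\begin{equation}\label{product-2}
r \circ a \equiv \mu(a)\, j(u^{-1}(r)) \quad \text{for } r \in R_0^-,\ a \in R^+.
\end{equation}
Define $p^+,p^- \in W$ by $\ell(p^+) = \mu(\ell^+)$ and $\ell(p^-) = \lambda(\ell^-)$ for $\ell \in W^\vee$. By Lemma~\ref{lemma-smooth-hull}\eqref{hull-ordinary} and \eqref{R0}, it is enough to show that $p^+ = p^- = 0$.

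\medskip\noindent
\emph{Step 2. We have $p^+=0$.}
Let $\sum \ell_i \otimes m_i \in W^\vee \otimes W^\vee$ map to zero in $\rH^0(\cO_X(2))$, and assume that $m_i(p^-) = 0$ for all $i$. Then $\sum m_i^- \circ \ell_i^+ = 0$. By \eqref{product-2} and the injectivity of $j$ and of $m \mapsto m^-$, we get
\begin{equation}\label{relation}
\textstyle\sum \ell_i(p^+)\, m_i = 0 \quad \text{in } W^\vee.
\end{equation}
Suppose $p^+ \neq 0$. Applying \eqref{relation} to the tensors $m \otimes m' - m' \otimes m$, we see that every linear form vanishing at $p^-$ vanishes at $p^+$. So $p^-$ is a nonzero multiple of $p^+$.

A quadratic form which vanishes at $p^+$ can be written as $\sum \ell_i m_i$ with $m_i(p^+) = 0$, and its differential at $p^+$ is then the left side of \eqref{relation}. So every quadric in $\bP(W)$ containing $X$ and $p^+$ is singular at $p^+$. We test this on the Pl\"ucker quadrics $z \mapsto x \wedge z^{(2)}$, $x \in V_5$. The differential at $p^+$ is the restriction to $W$ of $x \wedge p^+ \in \wedge^3V_5 \cong \wedge^2V_5^\vee$.
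\begin{itemize}
\item If $p^+$ has rank $2$, all of these quadrics contain it, and the vectors $x \wedge p^+$ span a $3$-dimensional space.
\item If $p^+$ has rank $4$, say $p^+ \in \wedge^2V_4$, then the quadrics with $x \in V_4$ contain it, and the corresponding vectors $x \wedge p^+$ span a $4$-dimensional space.
\end{itemize}
Neither space is contained in the $2$-dimensional annihilator $L$ of $W$. This contradiction shows that $p^+ = 0$.

\medskip\noindent
\emph{Step 3. We have $p^-=0$.}
Now $\ell^+ \in R_0^+$ for all $\ell \in W^\vee$. By \eqref{product-1}, the identity $m^- \circ \ell^+ = \ell^- \circ m^+$ gives $m(p^-)\,\ell^+ = \ell(p^-)\,m^+$. If $p^- \neq 0$, the elements $\ell^+$ would span a space of dimension at most $1$. Then $\dim\KS(X) \leq 8$, contrary to \eqref{inequality}. This completes the proof.
\end{proof}

\section{Categorical Torelli}\label{section-torelli}

In this section the characteristic of $k$ is not $2$. After some preparation on Lagrangians and on deformations, we prove Theorem~\ref{main-theorem-2} in \S\ref{subsection-proof-2}.

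Let $\Lambda$ be $k$ in characteristic $0$, and the ring of Witt vectors of $k$ otherwise. In the affine space over $\Lambda$ of equations $(\ell_1,\ell_2,\ell_3,Q)$, let $\cP$ be the open subscheme of those which define a GM threefold. It carries a flat projective family $\cX \to \cP$. The special threefolds form a closed subset of codimension $3$.

\subsection{Lagrangian data}\label{subsection-lagrangians}
We recall the construction of \cite[\S3]{DK}. Put $V_6 = kv_0 \oplus V_5$ and trivialize $\wedge^5V_5$. Let $\widetilde W \subset k \oplus \wedge^2V_5$ be defined by the $\ell_i$, and let $z \mapsto \bar z$ be its projection to $\wedge^2V_5$. Then
\[
A(X) = \{\, v_0 \wedge \bar z + \alpha \mid z \in \widetilde W,\ \alpha \in \wedge^3V_5,\ \alpha \wedge \bar z' + Q(z,z') = 0 \text{ for all } z' \in \widetilde W \,\}.
\]
Since $X$ avoids the vertex, this defines a morphism from $\cP$ to the Lagrangian Grassmannian $\LGr$ of $\wedge^3V_6$ over $\Lambda$.

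Let $\Sigma \subset \LGr$ be the irreducible divisor of Lagrangians containing a nonzero decomposable vector. We use two facts in characteristic $0$. All points outside $\Sigma$, and the general point of $\Sigma$, are GIT stable for $\PGL(V_6)$ \cite[Corollary 2.5.1]{OG}. The generic point of $\LGr$ has trivial stabilizer \cite[Proposition B.9]{DK}. We also use that over $\Lambda$ the stable locus is open and the action on it is proper \cite{Ses,Alp}.

\begin{lemma}\label{lemma-stable}
The Lagrangian at any point of $\cP$ of codimension at most $1$ is stable. At the generic point it has trivial stabilizer.
\end{lemma}

\begin{proof}
First we check that $A \notin \Sigma$ is stable in positive characteristic too. The equation of $\Sigma$ is an invariant which is nonzero at $A$. If $A$ were not stable, the Hilbert--Mumford criterion would give a one-parameter subgroup under which $A$ specializes to a fixed point outside $\Sigma$. This subgroup lifts to $\Lambda$, and its fixed locus is smooth over $\Lambda$. We would get a fixed point outside $\Sigma$ in characteristic $0$, which is impossible. It follows that the nonstable locus has codimension at least $2$ in $\LGr$.

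At a point of $\cP$ of codimension at most $1$, the threefold is ordinary and $L$ contains no form of rank $2$, because $\Gr(2,V_5^\vee) \subset \bP^9$ has codimension $3$. The ordinary locus of $\cP$ maps smoothly to the stratum of $\LGr$ where $L = A \cap \wedge^3V_5$ has dimension $2$. The normal space of this stratum is $\mathrm{Sym}^2L^\vee$. The map to it from $\Hom(V_5,kv_0) \subset \mathfrak{gl}(V_6)$ is, up to a unit, dual to the Pfaffian map, so it is surjective by Lemma~\ref{lemma-pencil}. Thus $\GL(V_6) \times \cP \to \LGr$ is smooth at the points in question, and both claims follow.
\end{proof}

\subsection{Deformations of the Kuznetsov component}

\begin{lemma}\label{lemma-versal}
Let $X$ have isolated singularities. Then $\KS(X) = \HH^2(\Ku(X))$ if $X$ is ordinary, and $\KS(X)$ has codimension at most $1$ if $X$ is special.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-deformations}\eqref{def-isolated}, we have $\HH^2(X) = \Ext^1(\bL_X,\cO_X)$. So \eqref{long} identifies $\HH^2(\Ku(X))/\KS(X)$ with the kernel of $\NHH^3 \to \HH^3(X)$. The composition $\rH^0(X,\cH) \to \NHH^3 \to \HH^3(X)$ is induced by $\cO_{X \times X} \to \cO_\Delta$. On the smooth locus, this morphism induces the isomorphism $\omega_X^{-1} \cong \wedge^3T_X$ on the sheaves $\mathcal{E}xt^3(\cO_\Delta,-)$. So the composition is injective. By \eqref{NHH}, the kernel in question embeds in $\rH^1(X,\Omega_G(1))$, and Lemma~\ref{lemma-cohomology} applies.
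\end{proof}

\subsection{Proof of Theorem~\ref{main-theorem-2}}\label{subsection-proof-2}
Let $p_1,p_2 \in \cP(k)$ define $X_1,X_2$. Composing the equivalence with $\pr$ and the inclusion gives a functor $\Dperf(X_1) \to \Dperf(X_2)$. By \cite{BNP} it has a kernel $K \in \Db(X_1 \times X_2)$. We have $\Ext^i(K,K) = \HH^i(\Ku(X_2))$, which vanishes for $i<0$ by \S\ref{subsection-restriction}.

By \cite[Theorem 4.2.1]{Lie}, the relatively perfect complexes without negative self-extensions on the fibers of $\cX \times_\Lambda \cX \to \cP \times_\Lambda \cP$ form an algebraic stack, locally of finite presentation. Let $T$ be the spectrum of the local ring of a smooth chart at a $k$-point over $K$. It comes with two maps $\rho_1,\rho_2 \colon T \to \cP$, two families $\cX_1,\cX_2$, and a $T$-linear functor $\Psi \colon \Dqc(\cX_1) \to \Dqc(\cX_2)$.

\medskip\noindent
\emph{Step 1. The functor $\Psi$ is everywhere the projection followed by an equivalence of Kuznetsov components.}
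By properness, a pseudo-coherent complex on $\cX_i$ is perfect, respectively zero, if its restriction to the closed fiber is so. Hence $\Psi$ preserves perfect complexes and kills $\cB$. Nakayama's lemma, applied to the perfect complexes of morphisms on $T$, shows that $\Psi$ maps $\Ku(\cX_1)$ fully faithfully to $\Ku(\cX_2)$.

The right adjoint $\Psi^!$ commutes with base change. If $E$ is perfect, then the complex of morphisms from any perfect complex to $\Psi^!(E)$ is perfect on $T$. As $\cX_1$ is projective over $T$, this implies that $\Psi^!(E)$ is pseudo-coherent. For $E \in \Ku(\cX_2)$, restriction to the closed fiber now shows that $\Psi^!(E)$ lies in $\Ku(\cX_1)$ and that $\Psi\Psi^!(E) \to E$ is an isomorphism.

\medskip\noindent
\emph{Step 2. The scheme $T$ is normal, and $\rho_1,\rho_2$ are smooth at all its points of codimension at most $1$.}
All fibers of $\cX_i \to T$ have isolated singularities. Fix any point of $T$, and use the notation $X_1,X_2,K$ for the data at this point. Given lifts of both threefolds over a small extension of Artin rings, the obstruction to lifting $K$ lies in $\Ext^2(K,K)$ \cite[Theorem 3.1.1]{Lie}. By Step 1, this group is $\HH^2(\Ku(X_2))$.

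The obstruction is functorial in the extension. So changing the lift of $X_2$ by a tangent vector to $\cP$ changes it by the obstruction for the corresponding first order deformation. The latter is the value on $K$ of the Kodaira--Spencer class \cite{Low}, and these values fill out $\KS(X_2)$ by \eqref{normal}. Thus $\rho_1$ has a complete obstruction theory with values in $\HH^2(\Ku(X_2))/\KS(X_2)$.

By Lemma~\ref{lemma-versal}, $\rho_1$ is smooth wherever $X_2$ is ordinary. Moreover, the completion of $T$ at its closed point is defined by at most one equation in a power series ring over $\widehat{\cO}_{\cP,p_1}$. So $T$ is Cohen--Macaulay, and the locus where $X_1$ is special has codimension at least $2$. The same argument applies with the two threefolds interchanged. Hence at a point of codimension at most $1$, both threefolds are ordinary and both maps $\rho_i$ are smooth. Serre's criterion shows that $T$ is normal.

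\medskip\noindent
\emph{Step 3. Conclusion.}
Let $A_1,A_2 \colon T \to \LGr$ be the two families of Lagrangians. By Step 2, each $\rho_i$ sends the generic point to the generic point, and sends points of codimension at most $1$ to such points. The generic fibers of $\cX_1$ and $\cX_2$ are therefore smooth GM threefolds in characteristic $0$ with equivalent Kuznetsov components. These data are defined over a finitely generated field, which embeds in $\bC$. So by \cite[Theorem 1.9]{BP}, the geometric generic fibers are period partners or duals. In the second case, fix an isomorphism $V_6 \cong V_6^\vee$ and replace $A_2$ by $A_2^\perp$; this preserves stability.

There is now an element $g \in \PGL(V_6)$ over the algebraic closure of the function field of $T$ with $gA_1 = A_2$. It is unique by Lemma~\ref{lemma-stable}, and hence defined over the function field itself. By the same lemma, $A_1$ and $A_2$ are stable at every point of codimension $1$. The action on the stable locus is proper, so $g$ extends over these points. Since $T$ is normal and $\PGL(V_6)$ is affine, $g$ extends to all of $T$, and $gA_1 = A_2$ everywhere. Restricting to the closed point proves the theorem. \qed

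\end{document}
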